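\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\at}{\mathbin{@}}

\begin{document}
\title{Typability between Predicative and Impredicative Polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper proves that no decidable set of pure $\lambda$-terms lies between those typable predicatively at rank 3 and those typable in System $\F$. Typability is therefore undecidable in every intermediate system, and the bound on the rank is optimal. The difficulty is to constrain all impredicative typings of a term while leaving it a predicative one. It is overcome by showing that self-application prevents the outer quantifiers of an argument type from binding anything in its domain. A second result concerns Leivant's stratification of System $\F$. For every $k\geq1$, it is undecidable whether a term is typable at level $k$, even if a typing at level $k+1$ is supplied. In particular, each level types more terms than the one before.
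\end{abstract}

\section{Introduction}

System $\F$ is the calculus of proofs of second-order intuitionistic propositional logic, and the standard against which polymorphic programming languages are measured. In Curry's style it assigns types to pure $\lambda$-terms, and the \emph{typability problem} asks whether a given term has a type. \citet{wells} proved this problem undecidable. \citet{dud21} gave a simpler, mechanised proof.

Two ways of weakening the system have received much attention. One bounds the \emph{rank} of types, that is, how deeply quantifiers are nested to the left of arrows. Typability is decidable at rank 2 \citep{kt} and undecidable at every higher rank if instantiation is left unrestricted \citep{kw}. The other restricts instantiation. \citet{leivant} stratified System $\F$ into predicative \emph{levels} $\F_1,\F_2,\ldots$ The first admits only quantifier-free instances, and it is a common reference point for higher-rank type inference \citep{dk}. \citet{fs} proved undecidability results for stratified systems whose terms record where the quantifier rules are applied.\footnote{\citet{pt} cite this work for the undecidability of typability in $\F_1$. Marking the applications of the quantifier rules constrains the available derivations, so the problem differs from that for pure terms. I make no use of it.} \citet{pt} ask exactly where, in the range from simple types and ML to System $\F$, problems such as typability become undecidable.

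Results about individual systems leave most of that range open. A set that lies between two undecidable sets may well be decidable. For all they show, there might be a system that is sound for $\F$, types everything that can be typed predicatively, and owes a decision procedure to the additional typings it allows.

The first contribution of this paper is to exclude this. I shall associate with each instance $S$ of semi-unification a closed term $P_S$. If $S$ is solvable, $P_S$ is typable at level 1 and rank 3. If it is not, $P_S$ has no type in System $\F$ at all. So the two cases are recursively inseparable, and typability is undecidable in every system in between. This contains the undecidability of typability in $\F$ and at each rank from 3 on. Together with the result for rank 2, it answers the question of Pistone and Tranchini for typability at all combinations of rank and level.

The second contribution is to show that levels cannot be inferred even for terms known to be typable. For each $k\geq1$ there is a computable family of terms, all with computable typings in $\F_{k+1}$, for which typability in $\F_k$ is undecidable.

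Several ideas are inherited. Wells and Dudenhefner also reduce from semi-unification. The use of self-application to control a type along its leftmost path is Wells's; Lemma \ref{leftbranch} below obtains control over a whole subtree. The connection between semi-unification and polymorphic recursion, on which the construction rests, is due to \citet{henglein} and \citet{ktu-rec}. The only external results needed are the undecidability of semi-unification and, for optimality, the result for rank 2.

\section{Systems of Polymorphic Type Assignment}

\subsection{Preliminaries}

Types are formed from variables $\alpha,\beta,\ldots$ by $\to$ and $\forall$. A \emph{monotype} is a type without quantifiers, and $\FV$ gives the free type variables of a type or context. Types that differ only in the names of bound variables are identified. Bound variables, of types and of terms, are always named apart. $\forall\bar\alpha$ is a possibly empty string of quantifiers, and $\lambda\_.N$ is an abstraction whose variable does not occur in $N$.

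Substitutions are simultaneous, avoid capture and are written on the right. A substitution \emph{acts on} $\bar\alpha$ if it fixes all other variables.

I shall regard a type as a binary tree, with arrows at the inner nodes and variables at the leaves. Nodes are named by words over $L$ and $R$. Quantifiers do not count as nodes: each is attached to the node in front of which it stands.

\subsection{System $\F$}

These are the rules of System $\F$:
\[
(\mathit{Var})\ \frac{\Gamma(w)=\sigma}{\Gamma\vdash w:\sigma}\qquad
({\to}I)\ \frac{\Gamma,w:\sigma\vdash N:\tau}{\Gamma\vdash\lambda w.N:\sigma\to\tau}
\]
\[
({\to}E)\ \frac{\Gamma\vdash N:\sigma\to\tau\quad\Gamma\vdash N':\sigma}{\Gamma\vdash NN':\tau}
\]
\[
(\forall I)\ \frac{\Gamma\vdash N:\sigma}{\Gamma\vdash N:\forall\alpha.\sigma}\qquad
(\forall E)\ \frac{\Gamma\vdash N:\forall\alpha.\sigma}{\Gamma\vdash N:\sigma[\tau/\alpha]}
\]
where in $(\forall I)$, $\alpha\notin\FV(\Gamma)$. The type $\tau$ in $(\forall E)$ is its \emph{witness}. A term is \emph{typable in} $\Gamma$ if it has some type in $\Gamma$. A closed term is \emph{typable} if it is typable in the empty context.

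\subsection{Levels and Ranks}

\begin{definition}
In $\F_k$, for $k\geq1$, every type variable has one of the \emph{levels} $0,\ldots,k-1$, and there are infinitely many variables of each. A variable of level $j$ may be replaced, in $(\forall E)$ and in substitutions, only by types whose free variables have level at most $j$ and whose bound variables have level less than $j$. $\F_\infty$ is the union of the $\F_k$.
\end{definition}

\noindent Thus $\F_1$ is $\F$ with monotypes as the only witnesses. Forgetting levels turns any derivation in $\F_\infty$ into one in $\F$.

\begin{definition}
Monotypes have \emph{rank} $0$. The rank of $\forall\alpha.\sigma$ is the greater of $1$ and the rank of $\sigma$. The rank of $\sigma\to\tau$ is that of $\tau$ if $\sigma$ is a monotype, and otherwise the greater of the rank of $\tau$ and the successor of the rank of $\sigma$. The systems $\F^r$ and $\F_k^r$ admit only derivations in which the types in contexts have rank less than $r$ and the derived types have rank at most $r$.
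\end{definition}

\subsection{Two Lemmas on the Form of Derivations}

The lemmas of this subsection hold for $\F$ and for each $\F_k$. The first is standard.

\begin{definition}
Let $\sigma=\forall\bar\alpha.\rho$, where $\rho$ does not begin with a quantifier. A \emph{$\Gamma$-instance} of $\sigma$ is a type $\forall\bar\beta.(\rho\theta)$, where $\theta$ acts on $\bar\alpha$ and none of $\bar\beta$ is free in $\Gamma$.
\end{definition}

\begin{lemma}\label{generation}
(a) If $\Gamma\vdash N:\tau$, then $\Gamma\theta\vdash N:\tau\theta$, and $N$ has type $\tau$ in every extension of $\Gamma$.

(b) If $\Gamma\vdash\lambda w.N:\tau$, then $\tau=\forall\bar\beta.(\sigma\to\sigma')$, where none of $\bar\beta$ is free in $\Gamma$ and $\Gamma,w:\sigma\vdash N:\sigma'$.

(c) If $\Gamma\vdash w:\tau$, then $\tau$ is a $\Gamma$-instance of $\Gamma(w)$.

(d) If $\Gamma\vdash NN':\tau$, then there are $\sigma,\sigma'$ such that $\Gamma\vdash N:\sigma\to\sigma'$, $\Gamma\vdash N':\sigma$ and $\tau$ is a $\Gamma$-instance of $\sigma'$.
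\end{lemma}

\begin{proof}
By induction over derivations, renaming in (a) the variables generalised by $(\forall I)$. In (b)--(d), an application of $(\forall I)$ lengthens $\bar\beta$. If $(\forall E)$ removes the first of $\bar\beta$, substitute the witness for this variable throughout, using (a). The context $\Gamma$ is unaffected. If $\bar\beta$ is empty and $(\forall E)$ applies, we are in case (c) or (d), and the type is $\rho\theta$ with $\rho$ one of the variables $\bar\alpha$. It then suffices to change the value of $\theta$ at $\rho$.
\end{proof}

\noindent It follows that every subterm of a term typable in $\Gamma$ is typable in an extension of $\Gamma$.

\begin{lemma}\label{spine}
Suppose that
\begin{equation}\label{shape}
\Gamma(x)=\forall\bar\alpha_0.(T_0\to\forall\bar\alpha_1.(T_1\to\cdots\forall\bar\alpha_m.(T_m\to B_m)\cdots)),
\end{equation}
and let $B_j$ be the type to the right of the arrow following $T_j$.

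(a) If $j\leq m$ and $\Gamma\vdash xN_0\ldots N_{j-1}:\tau$, then there is a $\theta$ acting on $\bar\alpha_0,\ldots,\bar\alpha_j$ such that $\Gamma\vdash N_i:T_i\theta$ for all $i<j$ and $\tau$ has the form $\forall\bar\beta.(T_j\theta\to B_j\theta)$.

(b) If $xN_0\ldots N_m$ is typable in $\Gamma$, there is a $\theta$ such that $\Gamma\vdash N_i:T_i\theta$ for all $i\leq m$.
\end{lemma}

\begin{proof}
(a) By induction over $j$. The case $j=0$ is Lemma \ref{generation}(c). For the step, Lemma \ref{generation}(d) gives $xN_0\ldots N_{j-1}$ a type beginning with an arrow, which by hypothesis is $T_j\theta\to B_j\theta$. So $N_j$ has type $T_j\theta$, and the type of the application is a $\Gamma$-instance of $B_j\theta$. Extend $\theta$ by the values which this instance gives to $\bar\alpha_{j+1}$. These variables do not occur in $T_0,\ldots,T_j$. (b) follows from (a) and Lemma \ref{generation}(d).
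\end{proof}

\section{Preliminaries to Undecidability}

\subsection{General Notions}

A subtree of a type may contain variables that are bound above it. I shall need a notation that applies only when it does not.

\begin{definition}
The partial operation $\at$ is defined as follows. For the empty word $\epsilon$, $\sigma\at\epsilon=\sigma$. If $\sigma=\forall\bar\alpha.(\sigma_L\to\sigma_R)$, $D\in\{L,R\}$, $\sigma_D\at p=\tau$ and none of $\bar\alpha$ is free in $\tau$, then $\sigma\at Dp=\tau$. A type $T$ is \emph{rigid} if $T\at L$ is defined, in which case $T\at L$ is its \emph{domain}.
\end{definition}

\noindent By induction over $p$, if $\sigma\at p=\tau$, then $\FV(\tau)\subseteq\FV(\sigma)$ and
\begin{equation}\label{paths}
(\sigma\theta)\at p=\tau\theta,\qquad \sigma\at pq=\tau\at q.
\end{equation}
In the second equation, either side is defined if the other is.

\begin{lemma}\label{rigiduse}
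Let $\Gamma(w)$ be rigid with domain $A$. Then every type of $w$ in $\Gamma$ is rigid with domain $A$. If $wN$ is typable in $\Gamma$, then $\Gamma\vdash N:A$.
\end{lemma}

\begin{proof}
In forming a $\Gamma$-instance, $\theta$ acts on variables that are not free in $A$. None of $\bar\beta$ is free in $A$, because $\FV(A)\subseteq\FV(\Gamma)$. Now apply Lemma \ref{generation}(c) and (d).
\end{proof}

\begin{definition}
An instance $S$ of \emph{semi-unification} is a list of pairs of monotypes $(s_1,t_1),\ldots,(s_n,t_n)$, $n\geq1$. A \emph{solution} consists of substitutions of monotypes $\varphi,\psi_1,\ldots,\psi_n$ such that $s_i\varphi\psi_i=t_i\varphi$ for all $i$.
\end{definition}

\noindent Solvability is undecidable \citep{ktu}. Indeed, the halting problem is many-one reducible to it \citep{dud23}.

\subsection{Self-Application}

The following lemma is what makes impredicative typings manageable.

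\begin{lemma}\label{leftbranch}
Suppose that $T\theta=\forall\bar\beta.(T\theta'\to B)$ for some substitutions $\theta,\theta'$. Then either $T$ is rigid, or it is a free variable preceded by vacuous quantifiers.
\end{lemma}

\begin{proof}
If the root of $T$ is a bound leaf, then $T\theta$ contains no arrow, which is impossible. If it is a free leaf, we have the second alternative. Suppose then that the root is an arrow and $T$ is not rigid. Some leaf $Lp$ of $T$ is bound at the root. I claim that, for every $h\geq0$,
\begin{center}
$T$ has a leaf at $L^{h+1}p$ that is bound at the node $L^h$.
\end{center}
This holds for $h=0$. Assume it for $h$. Substitution preserves bound leaves, so $T\theta'$ has the same leaf, bound at the same node. By the equation, $T\theta$ has a leaf at $L^{h+2}p$ that is bound at $L^{h+1}$.

Now $L^{h+1}$ is a node of $T$. If it were a leaf, it would be the bound leaf of the hypothesis and so remain a leaf in $T\theta$. But $L^{h+2}$ is a node of $T\theta$. Hence $L^{h+1}$ is an inner node of $T$, and the quantifiers of $T\theta$ at this node are those of $T$. As substitution avoids capture, every leaf they bind in $T\theta$ is already a leaf of $T$. This establishes the claim for $h+1$.

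Since $T$ is finite, we have a contradiction.
\end{proof}

\noindent Fix a term variable $z$, and let $X_j$ be $x$ applied to $j$ copies of $z$.

\begin{lemma}\label{selfapp}
Let $\Gamma(x)$ have the form (\ref{shape}), let $j\leq m$, and let $X_jX_j$ be typable in $\Gamma$. Suppose also that some application $wN$ is typable in a context that declares $w:T_j$. Then $T_j$ is rigid.
\end{lemma}

\begin{proof}
By Lemmas \ref{generation}(d) and \ref{spine}(a), the first $X_j$ has a type $T_j\theta\to B_j\theta$, and $T_j\theta$ is a type of the second. So $T_j\theta=\forall\bar\beta.(T_j\theta'\to B_j\theta')$, and Lemma \ref{leftbranch} applies. Its second alternative is excluded, since by Lemma \ref{generation}(c) $w$ would then have no type containing an arrow.
\end{proof}

\noindent For two kinds of monotype, self-application imposes no further constraint. Call a monotype \emph{linear} if no variable occurs in it twice. Call it \emph{padded} if it has the form $(\delta\to H)\to\beta$, with $\delta,\beta$ distinct variables that do not occur in $H$.

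\begin{lemma}\label{harmless}
Let $T$ be linear or padded and let $B$ be any monotype. Then there are substitutions of monotypes $\theta,\theta'$ with $T\theta=T\theta'\to B\theta'$.
\end{lemma}

\begin{proof}
If $T$ is linear, every monotype that has all the nodes of $T$ is a substitution instance of it. Let $\theta'$ send each variable of $T$ and $B$ to a complete binary tree at least as high as $T$. Then $T\theta'\to B\theta'$ has all the nodes of $T$.

If $T$ is padded, let $\theta'=[H/\beta]$ and $\theta=[(\delta\to H)/\delta,\ B\theta'/\beta]$. Both sides of the equation are then $((\delta\to H)\to H)\to B\theta'$.
\end{proof}

\subsection{The Terms of the Reduction}\label{terms}

Fix an instance $S$. Let $U$ be the monotype $s_1\to t_1\to\cdots\to s_n\to t_n$, bracketed to the right, and let $U_\pi$ be its subtree at the node $\pi$. Let $\pi_i$ and $\pi'_i$ be the nodes at which $s_i$ and $t_i$ are displayed. Each node receives an \emph{address}:
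\[
a(\epsilon)=LRL,\qquad a(\pi L)=a(\pi)LL,\qquad a(\pi R)=a(\pi)RL.
\]
Every address consists of $L$ followed by a non-empty sequence of \emph{blocks}, each of which is $L$ or $RL$.

\begin{definition}
The \emph{equations} of $S$ are the following quadruples:

(i) $(0,a(\pi);0,a(\pi'))$, for all nodes $\pi,\pi'$ with $U_\pi=U_{\pi'}$, including $\pi=\pi'$;

(ii) $(i,a(\pi_i);0,a(\pi'_i))$, for $1\leq i\leq n$.
\end{definition}

\noindent Take term variables $u_0,\ldots,u_n$. The equation $(i,p;j,q)$ is intended to say that the type of $u_i$ has the same subtree at $p$ as the type of $u_j$ has at $q$.

To enforce it, the successive subtrees along $p$ and $q$ are named by further variables. Write $p=Le_1\ldots e_l$ and $q=Le'_1\ldots e'_{l'}$ as sequences of blocks. Take variables $c_0,\ldots,c_l$ and $c'_0,\ldots,c'_{l'}$, used for this equation only, and all distinct except that $c_l=c'_{l'}$. The \emph{links} of the equation are the terms
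\[
c_{h-1}\,c_h\quad\text{if }e_h=L,\qquad\qquad c_{h-1}(\lambda\_.c_h)\quad\text{if }e_h=RL,
\]
for $1\leq h\leq l$, and the corresponding terms for the $c'_h$ and $e'_h$.

The \emph{parameters} $w_0,\ldots,w_m$ are $u_0,\ldots,u_n$, in this order, followed by the variables of all the equations. The \emph{query} of the equation above is $xN_0\ldots N_m$. Here $N_h$ is $u_i$ if $w_h$ is $c_0$, it is $u_j$ if $w_h$ is $c'_0$, and it is $z$ otherwise.

\begin{definition}\label{mainterm}
The \emph{tests} $Q_1,\ldots,Q_s$ are:

(1) $v(\lambda\_.x)$;

(2) $w_jz$, for $j\leq m$;

(3) $X_jX_j$, for $j\leq m$;

(4) $xu_i$, for $1\leq i\leq n$;

(5) the links of all equations;

(6) the queries of all equations.

\noindent With $\omega=\lambda y.yy$, let
\begin{align*}
M_S&=\lambda w_0\ldots\lambda w_m.\,zQ_1\ldots Q_s,\\
N_S&=(\lambda f.f(fz))(\lambda x.M_S),\\
P_S&=\lambda z.\,\omega(\lambda v.N_S).
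\end{align*}
$M_S^-$ and $N_S^-$ are defined in the same way, omitting the tests (3).
\end{definition}

\noindent $P_S$ is closed and computable from $S$.\bigskip

\noindent\textsc{Comment.} The term $N_S$ plays the part of a polymorphically recursive definition $x=M_S$. The variable $v$ is there to prevent the two occurrences of $f$ from having different domains.

\section{Predicative Typings from Solutions}

\begin{theorem}\label{positive}
If $S$ is solvable, then $P_S$ is typable in $\F_1^3$.
\end{theorem}

\begin{proof}
Let $\varphi,\psi_1,\ldots,\psi_n$ be a solution, and let $o,\delta,\beta$ be fresh variables. Translate monotypes by
\[
\alpha^\dagger=\alpha,\qquad(\tau\to\tau')^\dagger=(\tau^\dagger\to o)\to(\tau'^\dagger\to o).
\]
Let $\psi_i^\dagger$ fix $o,\delta,\beta$ and send each variable $\alpha$ of $U\varphi$ to $(\alpha\psi_i)^\dagger$. I shall assign a monotype $T_w$ to each parameter $w$, writing $T_j$ for $T_{w_j}$. For $u_0,\ldots,u_n$, let
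\[
T_0=(\delta\to(U\varphi)^\dagger\to o)\to\beta,\qquad T_i=T_0\psi_i^\dagger.
\]
These types are padded. For an address $p$, let $p^-$ be $p$ without its last letter. By induction over $\pi$, the subtree of $T_0$ at $a(\pi)^-$ is $(U_\pi\varphi)^\dagger\to o$, and that of $T_i$ is $(U_\pi\varphi\psi_i)^\dagger\to o$. Hence:
\begin{quote}
$(*)$ For each equation $(i,p;j,q)$, the subtree of $T_i$ at $p^-$ is an arrow and is the same as the subtree of $T_j$ at $q^-$.
\end{quote}

For the variables of an equation, let $T_{c_l}=\gamma\to\gamma'$ with $\gamma,\gamma'$ fresh. Going backwards, let
\[
T_{c_{h-1}}=T_{c_h}\to\eta\quad\text{if }e_h=L,\qquad
T_{c_{h-1}}=(\zeta\to T_{c_h})\to\eta\quad\text{if }e_h=RL,
\]
with $\eta,\zeta$ fresh each time, and similarly for the $c'_h$. These types are linear. The inner nodes of $T_{c_0}$ are exactly the proper prefixes of $p$, and its subtree at $p^-$ is $\gamma\to\gamma'$. The same holds for $T_{c'_0}$ and $q$, and the two types share only $\gamma$ and $\gamma'$. So by $(*)$ there is a single substitution of monotypes $\theta$ with
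\begin{equation}\label{match}
T_{c_0}\theta=T_i,\qquad T_{c'_0}\theta=T_j.
\end{equation}

Let $\rho=T_0\to\cdots\to T_m\to o$ and let $\sigma$ be its universal closure. Let $\rho'$ be a copy of $\rho$ in fresh variables, and let $T_v=(\delta'\to\rho')\to\beta'$ with $\delta',\beta'$ fresh. Consider the context
\[
z:\forall\alpha.\alpha,\quad v:T_v,\quad x:\sigma,\quad w_0:T_0,\ \ldots,\ w_m:T_m.
\]
Here $z$ has every monotype and $x$ has every monotype $\rho\theta$. It follows that each test has a monotype:

(1) by using $x$ at $\rho'$;

(2) because each $T_j$ is an arrow;

(3) by Lemma \ref{harmless}, since $X_j$ has every monotype instance of $T_j\to\cdots\to T_m\to o$;

(4) by using $x$ at $\rho\psi_i^\dagger$;

(5) by the definition of the types $T_{c_h}$ and $T_{c'_h}$;

(6) by (\ref{match}).

\noindent So $zQ_1\ldots Q_s$ has type $o$, and $M_S$ has type $\rho$. No variable of $\rho$ is free in the types of $z$, $v$ and $x$. Therefore $M_S$ has type $\sigma$, and $\lambda x.M_S$ has type $\sigma\to\sigma$.

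Instantiating and generalising gives $z$ the type $\sigma$ too. Thus $\lambda f.f(fz)$ has type $(\sigma\to\sigma)\to\sigma$, and $N_S$ has type $\sigma$ and hence $\rho'$. Consequently $\lambda v.N_S$ has type
\begin{equation}\label{firstY}
Y=\forall\delta'\beta'.(T_v\to\rho').
\end{equation}
As $T_v$ is padded, the substitutions of Lemma \ref{harmless} give $y:Y\vdash yy:\rho'$. So $P_S$ has type $(\forall\alpha.\alpha)\to\rho'$.

All witnesses were monotypes. The types in contexts have rank at most 2, and the derived types have rank at most 3.
\end{proof}

\section{Solutions from Impredicative Typings}

All typings in this section are in System $\F$.

\subsection{Recursion}

\begin{lemma}\label{recursion}
Let $\Gamma_0(v)$ be rigid. If $N_S$ is typable in $\Gamma_0$, then there is a $\sigma$ with
\[
\Gamma_0,x:\sigma\vdash M_S:\sigma.
\]
If moreover $\Gamma_0(v)$ is a monotype, $\sigma$ has quantifiers only at its root. The same holds for $N_S^-$ and $M_S^-$.
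\end{lemma}

\begin{proof}
By Lemma \ref{generation}, there is a type $C$ of $\lambda x.M_S$ such that $f(fz)$ is typable in $\Gamma_0,f:C$. Furthermore $C=\forall\bar\gamma.(\sigma\to\sigma')$, where none of $\bar\gamma$ is free in $\Gamma_0$ and
\begin{equation}\label{body}
\Gamma_0,x:\sigma\vdash M_S:\sigma'.
\end{equation}

Test (1) is typable in an extension $\Gamma_1$ of $\Gamma_0,x:\sigma$. Let $A$ be the domain of $\Gamma_0(v)$. By Lemma \ref{rigiduse}, $\Gamma_1\vdash\lambda\_.x:A$. So $A=\forall\bar\beta.(D\to\tau)$, where none of $\bar\beta$ is free in $\Gamma_1$ and $\tau$ is a $\Gamma_1$-instance of $\sigma$. If $A$ is a monotype, it follows that $\sigma$ has quantifiers only at its root. In any case, the free variables of $\sigma$ are free in $\Gamma_1$, and so they are neither instantiated nor bound in passing from $\sigma$ to $A$. Thus
\[
\FV(\sigma)\subseteq\FV(A)\subseteq\FV(\Gamma_0).
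\]

In particular none of $\bar\gamma$ is free in $\sigma$, and $C$ is rigid with domain $\sigma$. By Lemma \ref{rigiduse}, applied to the outer $f$, the term $fz$ has type $\sigma$. By Lemma \ref{generation}(c) and (d), $\sigma$ is therefore a $\Gamma_0$-instance of $\sigma'\theta$, for some $\theta$ acting on $\bar\gamma$.

Apply $\theta$ to (\ref{body}). The context is unchanged, so $M_S$ has type $\sigma'\theta$. Now pass to $\sigma$ by $(\forall E)$ and $(\forall I)$. The latter is permitted because $\Gamma_0,x:\sigma$ has the same free variables as $\Gamma_0$.
\end{proof}

\noindent By Lemma \ref{generation}(b), the type $\sigma$ of this lemma has the form (\ref{shape}), and all the tests occurring in $M_S$, respectively $M_S^-$, are typable in
\begin{equation}\label{context}
\Gamma=\Gamma_0,\ x:\sigma,\ w_0:T_0,\ \ldots,\ w_m:T_m.
\end{equation}

\subsection{Reading off a Solution}

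\begin{lemma}\label{extraction}
Let $\Gamma$ be as in (\ref{context}), with $\sigma$ of the form (\ref{shape}). If $T_0,\ldots,T_m$ are rigid and the tests (4), (5) and (6) are typable in $\Gamma$, then $S$ is solvable.
\end{lemma}

\begin{proof}
Write $T_w$ for the type of the parameter $w$ and $A_w$ for its domain.

(I) \emph{The links.} If $ww'$ is a link, then by Lemma \ref{rigiduse} $A_w$ is a type of $w'$, and so $A_w\at L=A_{w'}$. If $w(\lambda\_.w')$ is a link, then $A_w=\forall\bar\beta.(D\to\tau)$, where $\tau$ is a type of $w'$ in an extension of $\Gamma$ and none of $\bar\beta$ is free in $\Gamma$. So $\tau\at L=A_{w'}$, none of $\bar\beta$ is free in $A_{w'}$, and $A_w\at RL=A_{w'}$. By (\ref{paths}), for each equation $(i,p;j,q)$,
\[
T_{c_0}\at p=A_{c_l}=T_{c'_0}\at q.
\]

(II) \emph{The queries.} By Lemma \ref{spine}(b), there is a $\theta$ such that $u_i$ has type $T_{c_0}\theta$ and $u_j$ has type $T_{c'_0}\theta$. By Lemma \ref{rigiduse}, these two types have the same domains as $T_i$ and $T_j$ respectively. Since $p$ and $q$ begin with $L$, (\ref{paths}) gives
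\[
T_i\at p=(T_{c_0}\theta)\at p=A_{c_l}\theta=(T_{c'_0}\theta)\at q=T_j\at q,
\]
and all these types are defined.

By the equations (i), therefore, $Z_\pi=T_0\at a(\pi)$ is defined for every node $\pi$ of $U$, and it depends only on $U_\pi$. If $\pi$ is an inner node, then
\begin{equation}\label{children}
Z_\pi\at LL=Z_{\pi L},\qquad Z_\pi\at RL=Z_{\pi R}.
\end{equation}

(III) \emph{The tests $xu_i$.} By Lemma \ref{spine}(a), $u_i$ has a type $T_0\theta_i$. By Lemma \ref{rigiduse}, $T_0\theta_i$ has the same domain as $T_i$. So $T_i\at a(\pi_i)=Z_{\pi_i}\theta_i$. Applying (II) to the equations (ii), we obtain
\begin{equation}\label{instances}
Z_{\pi_i}\theta_i=Z_{\pi'_i}.
\end{equation}

(IV) \emph{Removing the quantifiers.} Take a variable $\bullet$, and two variables $\alpha^0,\alpha^1$ for each variable $\alpha$. Define monotypes $|\tau|_0$ and $|\tau|_1$ by
\begin{align*}
|\alpha|_d&=\alpha^d, & |\forall\alpha.\tau|_d&=|\tau|_d[\bullet/\alpha^0,\bullet/\alpha^1],\\
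|\tau\to\tau'|_0&=|\tau|_1\to|\tau'|_1, & |\tau\to\tau'|_1&=|\tau|_0.
\end{align*}
For a substitution $\theta$, let $\theta^*$ fix $\bullet$ and send $\alpha^d$ to $|\alpha\theta|_d$. Then $|\tau\theta|_d=|\tau|_d\theta^*$ by induction over $\tau$, choosing the bound variable in the case of $\forall$ fresh for $\theta$.

In (\ref{children}), no variable bound above either of the two subtrees occurs in it. Hence
\[
|Z_\pi|_0=|Z_{\pi L}|_0\to|Z_{\pi R}|_0.
\]
Let $\varphi$ send each variable $\alpha$ of $U$ to $|Z_\pi|_0$, where $\pi$ is any leaf with $U_\pi=\alpha$. By induction over $U_\pi$, we have $U_\pi\varphi=|Z_\pi|_0$ for all nodes $\pi$. By (\ref{instances}), $s_i\varphi\theta_i^*=t_i\varphi$ for all $i$. This is a solution.
\end{proof}

\subsection{Inseparability}

\begin{theorem}\label{negative}
If $P_S$ is typable in $\F$, then $S$ is solvable.
\end{theorem}

\begin{proof}
By Lemma \ref{generation}, there are types $Z$ and $Y$ such that $z:Z\vdash\lambda v.N_S:Y$ and $yy$ is typable in $z:Z,\,y:Y$. Moreover $Y=\forall\bar\alpha.(T_v\to B)$, and $N_S$ is typable in $\Gamma_0=z:Z,\,v:T_v$. The variable $v$ is applied in test (1). So Lemma \ref{selfapp}, with $y$ for $x$ and $j=m=0$, shows that $T_v$ is rigid.

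Lemma \ref{recursion} now yields a context (\ref{context}) in which all tests are typable. By the tests (2) and (3) and Lemma \ref{selfapp}, every $T_j$ is rigid. Apply Lemma \ref{extraction}.
\end{proof}

\begin{theorem}\label{inseparable}
Let $\mathcal X$ be any set of terms that contains every closed term typable in $\F_1^3$ and contains no closed term untypable in $\F$. Then the halting problem is many-one reducible to $\mathcal X$. In particular, $\mathcal X$ is undecidable.
\end{theorem}

\begin{proof}
By Theorems \ref{positive} and \ref{negative}, $P_S\in\mathcal X$ if and only if $S$ is solvable.
\end{proof}

\noindent At rank 2, typability is decidable, and every term typable in $\F^2$ is typable there with monotypes as the only witnesses \citep{kt,kw}. All systems between $\F_1^2$ and $\F^2$ thus type the same terms. So rank 3 cannot be lowered in Theorem \ref{inseparable}, and we have:

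\begin{corollary}
Let $r\geq2$ and $1\leq k\leq\infty$. Typability in $\F_k^r$, and likewise in $\F^r$, is decidable if and only if $r=2$. It is undecidable in $\F_k$ and in $\F$.
\end{corollary}

\noindent\textsc{Comment.} Theorem \ref{inseparable} does not assume that $\mathcal X$ is given by typing rules. It applies to the set of terms accepted by any inference algorithm that is sound for System $\F$. If such an algorithm always terminates, it must reject infinitely many terms that have predicative typings of rank 3, however freely it uses impredicative instances.

\section{Undecidability of Levels}

\subsection{Self-Application in the Stratified Systems}

The tests (3) serve only to make the types of the parameters rigid. They become unnecessary if $v$ can be forced to have a monotype. In $\F_k$ this can be arranged by using up all levels but the lowest.

Let $\ell(T)$ be $0$ if $T$ is a monotype, and otherwise one more than the highest level of a quantifier in $T$. Call $Y$ \emph{self-applicable} if $yy$ is typable in some context that declares $y:Y$. By Lemma \ref{generation}(a), this property is preserved by substitution.

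\begin{lemma}\label{levels}
If $\forall\bar\alpha.(T\to B)$ is self-applicable in $\F_k$, then one of $\bar\alpha$ has level at least $\ell(T)$.
\end{lemma}

\begin{proof}
As in Lemma \ref{selfapp}, $T\theta=\forall\bar\beta.(T\theta'\to B\theta')$ with $\theta,\theta'$ acting on $\bar\alpha$. Comparing sizes shows that $\bar\alpha$ is not empty, which settles the case $\ell(T)=0$.

If $\ell(T)=j+1$, take a quantifier of level $j$ at a node of $T$ of the greatest possible depth. By the equation, $T\theta$ has a quantifier of level $j$ at a deeper node. It must come from $\alpha\theta$ for one of the variables $\alpha$ in $\bar\alpha$, and this variable has level greater than $j$.
\end{proof}

\begin{definition}
With $N_S^-$ as in Definition \ref{mainterm}, let
\begin{align*}
G_1&=\lambda v.N_S^-,\\
G_{i+1}&=\lambda v_{i+1}.\bigl(\lambda g.\,z\,(gG_i)\,(v_{i+1}(\lambda\_.g))\bigr)\,\omega,\\
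P_S^k&=\lambda z.\,\omega G_k.
\end{align*}
\end{definition}

\begin{lemma}\label{levelsnegative}
If $P_S^k$ is typable in $\F_k$, then $S$ is solvable.
\end{lemma}

\begin{proof}
I shall show by induction over $i$ that $S$ is solvable whenever $G_i$ has, in some context of $\F_k$, a self-applicable type $\forall\bar\alpha.(T\to B)$ with $\ell(T)<i$. This suffices. A typing of $P_S^k$ gives $G_k$ a self-applicable type of this form, and $\ell(T)<k$ by Lemma \ref{levels}.

If $i=1$, then $v$ is declared with the monotype $T$. As $v$ is applied, $T$ is an arrow and so rigid. By Lemma \ref{recursion}, we obtain a context (\ref{context}) in which $\sigma$ has quantifiers only at its root. The $T_j$ are thus monotypes. By the tests (2) they are arrows, hence rigid, and Lemma \ref{extraction} applies.

Now suppose that $G_{i+1}$ has a self-applicable type $\forall\bar\alpha.(T\to B)$ with $\ell(T)\leq i$. By Lemma \ref{selfapp}, $T$ is rigid. The variable $g$ is declared with a type of $\omega$, which has the form $\forall\bar\gamma.(Y\to B')$ with $Y$ self-applicable. Since $gG_i$ is typable, $G_i$ has a type $Y\theta$.

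The root of $Y$ is not a free leaf, because $Y$ is self-applicable. Nor is it a bound leaf, because $Y\theta$ is the type of an abstraction. So
\[
Y=\forall\bar\alpha'.(T'\to B''),\qquad Y\theta=\forall\bar\alpha'.(T'\theta\to B''\theta).
\]
By Lemma \ref{rigiduse}, the domain of $T$ is a type of $\lambda\_.g$. It therefore contains a type of $g$, and with it the quantifiers $\forall\bar\alpha'$. Their levels are consequently less than $\ell(T)$, and so less than $i$. As $Y\theta$ is self-applicable, Lemma \ref{levels} gives $\ell(T'\theta)<i$. The induction hypothesis applies to $G_i$.
\end{proof}

\subsection{Typings at Successive Levels}

\begin{lemma}\label{levelspositive}
(a) If $S$ is solvable, $P_S^k$ is typable in $\F_k$.

(b) For every $S$, a typing of $P_S^k$ in $\F_{k+1}$ can be computed.
\end{lemma}

\begin{proof}
Work in $\F_K$, where $K$ is $k$ in (a) and $k+1$ in (b). Declare $z:\forall\alpha.\alpha$ with $\alpha$ of level $K-1$, and let $o$ be a variable of level $0$. Say that a type is \emph{suitable at level $j$} if it has the form
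\[
Y=\forall\delta\beta.\bigl(((\delta\to H)\to\beta)\to B\bigr),
\]
where $\delta,\beta$ have level $j$ and do not occur in $H$ or $B$, the bound variables of $H$ and $B$ have level less than $j$, and their free variables have level $0$. For such a type, the substitutions $[(\delta\to H)/\delta,\ B/\beta]$ and $[H/\beta]$ respect levels and give $y:Y\vdash yy:B$. So $\omega$ has type $Y\to B$.

Suppose that $G_i$ has this type $Y$ and that $j+1<K$. Put $H'=Y\to B$, and declare
\[
v_{i+1}:(\delta'\to H')\to\beta',\qquad g:H',
\]
with $\delta',\beta'$ fresh and of level $j+1$. Then $gG_i$ has type $B$ and $v_{i+1}(\lambda\_.g)$ has type $\beta'$. We may use $z$ at $B\to\beta'\to o$. Hence $G_{i+1}$ has type
\[
\forall\delta'\beta'.\bigl(((\delta'\to H')\to\beta')\to o\bigr),
\]
which is suitable at level $j+1$. It follows that $\omega G_k$ is typable provided $G_1$ has a type that is suitable at level $K-k$.

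(a) The proof of Theorem \ref{positive}, with the tests (3) omitted, gives $G_1$ the type (\ref{firstY}). This is suitable at level $0$.

(b) Let $\bot$ be $\forall\gamma.\gamma$ with $\gamma$ of level $0$. Declare every parameter with type $\bot$. Declare $x$ with the type $\sigma=\bot\to\cdots\to\bot\to\bot$ that has $m+1$ arguments, and $v$ with $(\delta\to\sigma)\to\beta$, where $\delta,\beta$ have level $1$.

As $K\geq2$, $z$ has the types $\bot$ and $\sigma$. Test (1) has type $\beta$. The tests (2) and (5) are typable by using the parameters at $o$, $o\to o$ or $(o\to o)\to o$. The tests (4) and (6) are typable because all their arguments have type $\bot$. The types of the tests contain only quantifiers of level $0$, so $z$ may be applied to them with result $\bot$.

Thus $M_S^-$ has type $\sigma$, and so does $N_S^-$. Then $G_1$ has type $\forall\delta\beta.(((\delta\to\sigma)\to\beta)\to\sigma)$, which is suitable at level $1$. Every step of this construction is effective.
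\end{proof}

\begin{theorem}
Let $k\geq1$. Given a closed term and a derivation of a type for it in $\F_{k+1}$, it is undecidable whether the term is typable in $\F_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{levelspositive}(b), $P_S^k$ and such a derivation are computable from $S$. By Lemmas \ref{levelsnegative} and \ref{levelspositive}(a), $P_S^k$ is typable in $\F_k$ if and only if $S$ is solvable.
\end{proof}

\begin{corollary}
For every $k\geq1$, some closed term is typable in $\F_{k+1}$ and not in $\F_k$.
\end{corollary}

\begin{proof}
Take $P_S^k$ for the unsolvable instance whose only pair is $(\alpha\to\alpha,\alpha)$.
\end{proof}

\section{Conclusion}

Typability is undecidable throughout the interval from the predicative fragment of rank 3 to System $\F$, and a single reduction shows it. The proof turns on the fact that self-application fixes the entire domain of an argument type, whatever witnesses are allowed. Iterating self-application also shows that a typing at one level of Leivant's hierarchy does not enable us to decide whether the level below would do.

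The upper end of the interval has not been shown to be optimal. The arguments here depend on applications matching types exactly and on substitution replacing only leaves. They do not cover extensions of System $\F$ by subtyping or by type operators. I leave open whether these can take the place of $\F$ in Theorem \ref{inseparable}.

\end{document}
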